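\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\newcommand{\ms}{\mathsf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CT}{CT}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the FRT presentation]{A short proof of the FRT
presentation\\ of the Onsager algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baseilhac, Belliard and Cramp\'e gave Faddeev-Reshetikhin-Takhtajan (FRT)
presentations of the Onsager, augmented Onsager and $sl_2$-invariant Onsager
algebras. We prove the three presentations by one short argument. The r-matrix
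is the integral kernel of a projection of the loop algebra of $sl_2$ onto a
fixed point subalgebra. The FRT relation then says exactly that the generating
matrix defines a homomorphism on this subalgebra.
\end{abstract}

\maketitle

\section{Introduction}

The Onsager algebra first appeared in the solution of the planar Ising model
\cite{Ons}, where it is described by the brackets of two families of elements
$A_n,G_m$. Davies and Roan realized it inside the loop algebra of $sl_2$, as the
fixed points of the Chevalley involution \cite{Dav,Roan}. In \cite{BBC},
Baseilhac, Belliard and Cramp\'e proved that all its relations are equivalent to
one matrix equation of FRT type, governed by an r-matrix that is not
skew-symmetric. They proved the same for the augmented and the $sl_2$-invariant
Onsager algebras. These results are Theorems 1--3 of \cite{BBC}.
\vspace{1mm}

The proof in \cite{BBC} treats each algebra separately. The entries of a
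$4\times4$ matrix equation are computed, which gives six relations between
currents. These are expanded as double series and compared with the defining
relations, with a case distinction on the range of the indices. The related
presentations in \cite{BC,BCP} are also obtained by substitution into the matrix
equation. For the $q$-Onsager algebra, see \cite{BG}.
\vspace{1mm}

In this letter we give a proof that computes no entry of the matrix equation and
no relation between currents. We pair the equation with two elements $X,Y$ of
the loop algebra. One geometric series shows that the two r-matrices in it act
as complementary projections $P$ and $Q$, and the equivalence with the bracket
relations follows from
\[
[X,PY]-[QX,Y]=[PX,PY]-[QX,QY].
\]
Both implications, for the three algebras, are obtained together. We use no
result of \cite{BBC}, and neither the Yang-Baxter equation nor the reflection
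equation.
\vspace{1mm}

The underlying mechanism is classical. Splitting a Lie algebra into two
subalgebras is the method of Adler, Kostant and Symes, and the expression above
is the $R$-bracket of Semenov-Tian-Shansky \cite{Sem} for $R=P-Q$. The
correspondence between splittings of loop algebras and r-matrices with spectral
parameters goes back to Cherednik \cite{Che}. Without skew-symmetry it is
developed in \cite{Skr13}, \cite[Proposition 1.14]{Abe} and \cite{AMS}, which are
the closest earlier works in method. For the links between the classical
reflection equation, such r-matrices and involutions, see \cite{Skr07,Sch}. What
we add is a single formula for the projection in the three Onsager cases, and
its use to read the presentations directly from the FRT relation.
\vspace{1mm}

The text is arranged as follows. Section 2 defines the three Yang-Baxter
algebras and the corresponding splittings. Section 3 contains the main argument,
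which identifies each of these algebras with a fixed point subalgebra. In
Section 4 we choose bases of these subalgebras and obtain the three theorems.
Section 5 comments on the scope of the method.

\section{Non-standard Yang-Baxter algebras and the loop algebra}

In this section we recall the algebras $\cB$ of \cite{BBC}, see Definition
\ref{def:B}. To each of them we attach a splitting of the loop algebra, see
Proposition \ref{prop:split}. All Lie algebras are over $\CC$.

\subsection{The algebra $\cB$}

Let $e=E_{12}$, $f=E_{21}$, $h=E_{11}-E_{22}$ be the usual basis of $sl_2$. The
tensor $\Omega=\frac12h\otimes h+e\otimes f+f\otimes e$ satisfies
$\tr_1\big((\xi\otimes1)\Omega\big)=\xi$ for $\xi\in sl_2$. The r-matrix of
\cite{BBC} is
\begin{equation}\label{eq:r}
r(u)=\frac{\frac12(1+u)\,h\otimes h+2\,e\otimes f+2u\,f\otimes e}{1-u}
=\frac12\,h\otimes h+2\,e\otimes f+\frac{2u}{1-u}\,\Omega .
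\end{equation}
With $t_1$ the transposition in the first space, put
\begin{equation}\label{eq:rbar}
\ov r_{12}(x,y)=r_{12}(x/y)+k_1(x)\,r_{12}^{t_1}\big(1/(xy)\big)\,k_1(x)^{-1},
\end{equation}
where $k(x)$ is one of the three matrices
\[
\text{(I)}\ \begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\text{(II)}\ \begin{pmatrix}0&1/\sqrt x\\-\sqrt x&0\end{pmatrix},\qquad
\text{(III)}\ \begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
A traceless $2\times2$ matrix $B(x)$ of power series in $x$ is called
\emph{admissible} if $B_{11}(0)=B_{21}(0)=0$ in case (I), and if $B_{21}(0)=0$
in case (II). In case (III) there is no condition.

\begin{defn}\label{def:B}
The Lie algebra $\cB$ is generated by the free coefficients of an admissible
matrix $B(x)$, subject to the FRT relation
\begin{equation}\label{eq:FRT}
[B_1(x),B_2(y)]=[\ov r_{21}(y,x),B_1(x)]+[B_2(y),\ov r_{12}(x,y)].
\end{equation}
\end{defn}

The left side is the matrix of Lie brackets of the entries, and the right side
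consists of matrix commutators. As in \cite{BBC}, the r-matrices are expanded at
$y=0$. This is equivalent to clearing their denominator $(x-y)(1-xy)$, which is
invertible in $\CC[x,x^{-1}][[y]]$.

\subsection{Splittings of the loop algebra}

Let $L=sl_2[x,x^{-1}]$, with the basis of \emph{monomials} $ex^n,fx^n,hx^n$,
$n\in\ZZ$. Define a Lie algebra automorphism $\sigma$ of $L$ by
\begin{equation}\label{eq:sigma}
(\sigma X)(x)=-k(x)\,X(1/x)^t\,k(x)^{-1}.
\end{equation}
The following table gives its action and defines a subalgebra $\fp$ of $L$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c}
 &\sigma(ex^n)&\sigma(fx^n)&\sigma(hx^n)&\fp\\ \hline
\text{(I)}&fx^{-n}&ex^{-n}&-hx^{-n}&\CC h\oplus\CC e\oplus x\,sl_2[x]\\
\text{(II)}&ex^{-n-1}&fx^{-n+1}&hx^{-n}&\CC e\oplus x\,sl_2[x]\\
\text{(III)}&ex^{-n}&fx^{-n}&hx^{-n}&x\,sl_2[x]
\end{array}
\]
In particular $\sigma^2=1$. Let $L^\sigma$ be the fixed point subalgebra. Let
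$\pi:L\to L$ be the linear map that keeps the positive powers of $x$, kills the
negative powers, and acts on constants by $\pi e=e$, $\pi h=h/2$, $\pi f=0$.

\begin{prop}\label{prop:split}
We have $L=L^\sigma\oplus\fp$. The projections onto $\fp$ and onto $L^\sigma$
are $Q=\pi(1-\sigma)$ and $P=1-Q$.
\end{prop}

\begin{proof}
By the table, $L$ is spanned by $\fp$, $\sigma\fp$ and the monomials fixed by
$\sigma$. Since $\sigma X=(X+\sigma X)-X$, this gives $L=L^\sigma+\fp$. Clearly
$Q$ vanishes on $L^\sigma$. It is the identity on $\fp$, because each monomial
$m\in\fp$ satisfies $\pi m=m$ and $\pi\sigma m=0$, except for $m=h$ in case (I),
where $Qh=\pi(2h)=h$. So the sum is direct and $Q$ is the projection onto $\fp$.
\end{proof}

\section{FRT presentation of the fixed point subalgebras}

In this section we show that the r-matrices in \eqref{eq:FRT} are the integral
kernels of $P$ and $-Q$, and we deduce that $\cB\cong L^\sigma$. The three cases
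are treated together.

\subsection{The r-matrix as a projection}

Write $\CT_x$ for the constant term in $x$. For $X,Y\in L$, define contractions
in the first and the second space by
\[
\langle X,F\rangle_1=\tfrac12\CT_x\tr_1\big(X_1(x)F\big),\qquad
\langle Y,F\rangle_2=\tfrac12\CT_y\tr_2\big(Y_2(y)F\big).
\]
We drop the index when there is only one space. For $X,Z\in L$ and any series
$F$,
\begin{equation}\label{eq:inv}
\langle X,[Z,F]\rangle=\langle[X,Z],F\rangle,\qquad
\langle X,\sigma Z\rangle=\langle\sigma X,Z\rangle .
\end{equation}
The first identity is the cyclicity of the trace. The second holds because
$\sigma^2=1$ and $\tr(\sigma X\,\sigma Z)(x)=\tr(XZ)(1/x)$.

\begin{prop}\label{prop:kernel}
With both r-matrices expanded at $y=0$, we have
\[
\langle X,\ov r_{12}(x,y)\rangle_1=-(QX)(y),\qquad
\langle Y,\ov r_{21}(y,x)\rangle_2=(PY)(x).
\]
\end{prop}

\begin{proof}
By \eqref{eq:r}, the expansions of $r(x/y)$ at $y=0$ and at $x=0$ are,
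respectively,
\[
r^>=-\frac12\,h\otimes h-2\,f\otimes e-2\Omega\sum_{n\geq1}(y/x)^n,\qquad
r^<=r^>+2\Omega\sum_{n\in\ZZ}(y/x)^n .
\]
Taking a monomial for $X$, we read off
\[
\langle X,r^>\rangle_1=-\pi X,\qquad \langle X,r^<\rangle_1=X-\pi X .
\]
The second term of \eqref{eq:rbar} has the same expansion at $y=0$ and at $x=0$,
since in both cases $r(1/(xy))$ is expanded in powers of $xy$. By
\eqref{eq:sigma} this expansion is $-(\sigma\otimes1)r^>$, where $\sigma$ acts on
the first space and the variable $x$. By \eqref{eq:inv}, its contraction with $X$
is $-\langle\sigma X,r^>\rangle_1=\pi\sigma X$.

Hence $\langle X,\ov r_{12}(x,y)\rangle_1$ equals $-\pi X+\pi\sigma X=-QX$ for the
expansion at $y=0$, and $X-QX=PX$ for the expansion at $x=0$. The latter is the
second formula, after exchanging the two spaces and the two variables.
\end{proof}

\subsection{The FRT relation as a homomorphism property}

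Let $\fa$ be any Lie algebra and $B(x)$ an admissible matrix with coefficients in
$\fa$. Define $\phi:L\to\fa$ by $\phi(X)=\langle X,B\rangle$. Explicitly,
\begin{equation}\label{eq:phi}
B(x)=\sum_{n\in\ZZ}x^n
\begin{pmatrix}\phi(hx^{-n})&\phi(2fx^{-n})\\
\phi(2ex^{-n})&-\phi(hx^{-n})\end{pmatrix}.
\end{equation}
So being an admissible matrix of power series means exactly that $\phi(\fp)=0$.
By Proposition \ref{prop:split}, the map $B\mapsto\phi|_{L^\sigma}$ is therefore
a bijection between admissible matrices and linear maps $L^\sigma\to\fa$.

\begin{prop}\label{prop:main}
An admissible matrix satisfies \eqref{eq:FRT} if and only if
$\phi:L^\sigma\to\fa$ is a Lie algebra homomorphism. In particular, for the
matrix of generators of $\cB$, the map $\phi:L^\sigma\to\cB$ is an isomorphism.
\end{prop}

\begin{proof}
The coefficients of both sides of \eqref{eq:FRT} lie in
$sl_2\otimes sl_2\otimes\fa$. So \eqref{eq:FRT} holds if and only if it holds
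after contraction with every $X\in L$ in the first space and every $Y\in L$ in
the second. The left side gives $[\phi(X),\phi(Y)]$. On the right side, contract
the first term with $Y$ first, and the second term with $X$ first. Proposition
\ref{prop:kernel} and \eqref{eq:inv} give
\begin{align*}
\langle X,[PY,B]\rangle+\langle Y,[QX,B]\rangle
&=\phi\big([X,PY]-[QX,Y]\big)\\
&=\phi\big([PX,PY]-[QX,QY]\big).
\end{align*}
Now $\phi$ vanishes on the subalgebra $\fp$. Thus $\phi([QX,QY])=0$ and
$\phi=\phi P$, and \eqref{eq:FRT} is equivalent to
\[
[\phi(PX),\phi(PY)]=\phi\big([PX,PY]\big)\qquad\text{for all }X,Y\in L.
\]
This proves the first assertion. It shows that, for every $\fa$, composition
with $\phi:L^\sigma\to\cB$ is a bijection from the homomorphisms $\cB\to\fa$ to
the homomorphisms $L^\sigma\to\fa$. Hence $\phi$ is an isomorphism.
\end{proof}

\begin{rem}
The non-standard classical Yang-Baxter equation is a consequence. Take
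$\fa=L^\sigma$ with loop variable $z$, and let $B(x)$ be $\ov r(x,z)$ expanded at
$x=0$. Then $\phi=P$ by Proposition \ref{prop:kernel}, and $P$ is the identity on
$L^\sigma$. So $B$ satisfies \eqref{eq:FRT}, that is,
\[
[\ov r_{13}(x,z),\ov r_{23}(y,z)]
=[\ov r_{21}(y,x),\ov r_{13}(x,z)]+[\ov r_{23}(y,z),\ov r_{12}(x,y)].
\]
\end{rem}

\section{The Onsager algebras}

In this section we obtain Theorems 1--3 of \cite{BBC} by writing down a basis of
$L^\sigma$, which is read from the table. Each algebra below is spanned by its
generators, since its relations express every bracket of generators linearly. A
homomorphism from it to $L^\sigma$ that takes a spanning family to a basis is an
isomorphism, and we compose this isomorphism with $\phi$.

\subsection{The Onsager algebra}

\begin{defn}
The Lie algebra $\cO$ has generators $A_n,G_n$, $n\in\ZZ$, and relations
\[
[A_n,A_m]=4G_{n-m},\qquad [G_n,A_m]=2A_{m+n}-2A_{m-n},\qquad [G_n,G_m]=0.
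\]
\end{defn}

\begin{thm}
In case {\rm(I)}, write the matrix of generators of $\cB$ as
\[
B(x)=\begin{pmatrix}0&\ov A_0\\0&0\end{pmatrix}
+\sum_{n\geq1}x^n\begin{pmatrix}\ov G_n&\ov A_{-n}\\
\ov A_n&-\ov G_n\end{pmatrix}.
\]
Then $A_n\mapsto\ov A_n$ $(n\in\ZZ)$, $G_n\mapsto\ov G_n$ $(n\geq1)$ defines an
isomorphism $\cO\to\cB$.
\end{thm}

\begin{proof}
Following \cite{Dav,Roan}, put $\ms A_n=2(ex^{-n}+fx^n)$ and
$\ms G_n=h(x^{-n}-x^n)$. These elements of $L^\sigma$ satisfy the relations of
$\cO$: the $\ms G_n$ commute, and
\begin{align*}
[\ms A_n,\ms A_m]&=4h(x^{m-n}-x^{n-m})=4\ms G_{n-m},\\
[\ms G_n,\ms A_m]&=4(x^{-n}-x^n)(ex^{-m}-fx^m)=2\ms A_{m+n}-2\ms A_{m-n}.
\end{align*}
In $\cO$, antisymmetry of the bracket gives $G_{-n}=-G_n$. So the $A_n$
$(n\in\ZZ)$ and $G_n$ $(n\geq1)$ span $\cO$. Their images form a basis of
$L^\sigma$, hence $\cO\cong L^\sigma$. By \eqref{eq:phi}, the isomorphism $\phi$
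of Proposition \ref{prop:main} sends this basis to $\ov A_n,\ov G_n$.
\end{proof}

\subsection{The augmented Onsager algebra}

\begin{defn}
The Lie algebra $\cO^{aug}$ has generators $K_n,Z_n^\pm$, $n\in\ZZ$, and
relations
\begin{gather*}
[K_n,K_m]=[Z_n^\pm,Z_m^\pm]=0,\qquad
[K_n,Z_m^\pm]=\pm2(Z^\pm_{m+n}+Z^\pm_{m-n}),\\
[Z_n^+,Z_m^-]=4(K_{m+n}+K_{m-n+1}),\qquad K_n=K_{-n},\qquad
Z^\pm_n=Z^\pm_{-n\pm1}.
\end{gather*}
\end{defn}

\begin{thm}
In case {\rm(II)}, write the matrix of generators of $\cB$ as
\[
B(x)=\begin{pmatrix}\ov K_0/2&\ov Z{}^-_0\\0&-\ov K_0/2\end{pmatrix}
+\sum_{n\geq1}x^n\begin{pmatrix}\ov K_n&\ov Z{}^-_n\\
\ov Z{}^+_n&-\ov K_n\end{pmatrix}.
\]
Then $K_n\mapsto\ov K_n$, $Z^+_{n+1}\mapsto\ov Z{}^+_{n+1}$,
$Z^-_n\mapsto\ov Z{}^-_n$ $(n\geq0)$ defines an isomorphism $\cO^{aug}\to\cB$.
\end{thm}

\begin{proof}
Put $\ms K_n=h(x^{-n}+x^n)$, $\ms Z_n^+=2e(x^{-n}+x^{n-1})$ and
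$\ms Z_n^-=2f(x^{-n}+x^{n+1})$. These elements of $L^\sigma$ satisfy the
relations of $\cO^{aug}$. The linear relations and the vanishing brackets are
evident, and
\begin{align*}
[\ms K_n,\ms Z_m^\pm]&=\pm2(x^{-n}+x^n)\ms Z_m^\pm
=\pm2(\ms Z^\pm_{m+n}+\ms Z^\pm_{m-n}),\\
[\ms Z_n^+,\ms Z_m^-]&=4h(x^{-n}+x^{n-1})(x^{-m}+x^{m+1})
=4(\ms K_{m+n}+\ms K_{m-n+1}).
\end{align*}
By the linear relations, $K_n,Z^+_{n+1},Z^-_n$ $(n\geq0)$ span $\cO^{aug}$. Their
images form a basis of $L^\sigma$, and $\phi$ sends this basis to
$\ov K_n,\ov Z{}^+_{n+1},\ov Z{}^-_n$ by \eqref{eq:phi}.
\end{proof}

\subsection{The $sl_2$-invariant Onsager algebra}

\begin{defn}
The Lie algebra $\cO^{inv}$ has generators $H_n,E_n,F_n$, $n\in\ZZ$, and
relations
\begin{gather*}
[H_n,H_m]=[E_n,E_m]=[F_n,F_m]=0,\qquad [E_n,F_m]=H_{m+n}+H_{m-n},\\
[H_n,E_m]=2(E_{m+n}+E_{m-n}),\qquad [H_n,F_m]=-2(F_{m+n}+F_{m-n}).
\end{gather*}
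\end{defn}

\begin{thm}
In case {\rm(III)}, write the matrix of generators of $\cB$ as
\[
B(x)=\frac12\begin{pmatrix}\ov H_0&\ov F_0\\ \ov E_0&-\ov H_0\end{pmatrix}
+\sum_{n\geq1}x^n\begin{pmatrix}\ov H_n&\ov F_n\\
\ov E_n&-\ov H_n\end{pmatrix}.
\]
Then $H_n\mapsto\ov H_n$, $E_n\mapsto\ov E_n/2$, $F_n\mapsto\ov F_n/2$ $(n\geq0)$
defines an isomorphism $\cO^{inv}\to\cB$.
\end{thm}

\begin{proof}
Put $c_n=x^n+x^{-n}$. Since $c_nc_m=c_{m+n}+c_{m-n}$, the elements
$hc_n,ec_n,fc_n$ of $L^\sigma$ satisfy the relations of $\cO^{inv}$. In
$\cO^{inv}$, the Jacobi identity gives
\begin{align*}
8E_n&=[[E_0,F_0],E_n]=[[E_n,F_0],E_0]=[H_n+H_{-n},E_0],\\
-8F_n&=[[E_0,F_0],F_n]=[[E_0,F_n],F_0]=-4(F_n+F_{-n}).
\end{align*}
So $E_n$, $F_n$ and $H_n=\frac12[E_0,F_n]$ are even in $n$, and those with
$n\geq0$ span $\cO^{inv}$. Their images form a basis of $L^\sigma$. By
\eqref{eq:phi}, we have $\phi(hc_n)=\ov H_n$, $\phi(ec_n)=\ov E_n/2$ and
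$\phi(fc_n)=\ov F_n/2$ for $n\geq0$.
\end{proof}

\begin{rem}
The identification in the proof of \cite[Theorem 3]{BBC} omits the factors
$1/2$. A rescaling is needed, because \eqref{eq:FRT} gives
$[\ov E_0,\ov F_0]=8\ov H_0$ whereas $[E_0,F_0]=2H_0$. It does not affect the
existence of the presentation.
\end{rem}

\section{Concluding remarks}

The three FRT presentations are instances of Proposition \ref{prop:main}, and the
only information used about each case is one row of the table in Section 2. The
current presentations of \cite{BBC} are the entries of \eqref{eq:FRT}, so they
define the same algebras.
\vspace{1mm}

The argument of Sections 2 and 3 does not depend on the rank. For the
$sl_N$-Onsager algebra of \cite{BCP}, take
$(\sigma X)(x)=-UX((-1)^N/x)^tU^{-1}$ with $U=\sum_j(-1)^jE_{jj}$, and let $\fp$
consist of the elements of $sl_N[x]$ with upper triangular constant term. On
constants, $\pi$ is $1$, $1/2$ and $0$ on the strictly upper, diagonal and
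strictly lower parts. The same steps then identify the FRT algebra with
$L^\sigma$. We have not treated the general four-parameter solution $k(x)$ of the
reflection equation given in \cite{BBC}, for which \eqref{eq:sigma} need not
preserve Laurent polynomials.

\end{document}
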